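\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Quasi-greedy bases and the approximation property]{Quasi-greedy bases, Schauder orderings, and the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the problem of whether every quasi-greedy basis of a Banach space can be reordered into a Schauder basis. For every $2<p<\infty$ we construct a subspace of $\ell_p$ that has an almost greedy Markushevich basis and fails the approximation property, so that it has no Schauder basis at all. In contrast, we prove that every quasi-greedy basis of a Hilbert space is a permutation of a Schauder basis. This property singles out $\ell_2$ among the spaces $\ell_p$, $0<p<\infty$: for each $p\ne2$ we use expander graphs to construct an almost greedy basis of $\ell_p$ that is not a Schauder basis in any order.
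\end{abstract}

\maketitle

\section{Introduction}

As is customary in greedy approximation, a \emph{basis} of a Banach or quasi-Banach space $X$ is a bounded sequence $(x_n)$ with dense linear span that has a bounded sequence $(x_n^*)$ of biorthogonal functionals. For a finite set $A$ put
\[
P_Af=\sum_{n\in A}x_n^*(f)\,x_n .
\]
The basis is a Schauder basis exactly when $\sup_m\|P_{\{1,\dots,m\}}\|<\infty$. We say that it has a \emph{Schauder ordering} if some permutation of it is a Schauder basis.

A finite set $A$ is \emph{greedy} for $f$ if $|x_n^*(f)|\ge|x_k^*(f)|$ whenever $n\in A$ and $k\notin A$. The basis is \emph{quasi-greedy} \cite{KT,W} if there is $K$ such that $\|P_Af\|\le K\|f\|$ whenever $A$ is greedy for $f$. Equivalently, the expansion of every $f$ converges to $f$ when its terms are taken in decreasing order of the moduli of the coefficients. In particular the functionals $x_n^*$ separate points, so that $(x_n)$ is a Markushevich basis \cite[Theorem 4.1 and Corollary 4.5]{AABW}.

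The basis is \emph{almost greedy} if $\|f-P_Af\|\le C\|f-P_Bf\|$ whenever $A$ is greedy for $f$ and $|B|\le|A|$. This holds if and only if the basis is quasi-greedy and \emph{democratic}, meaning that $\|\sum_Ax_n\|\le C\|\sum_Bx_n\|$ for $|A|\le|B|$; see \cite{DKKT} and \cite[Theorem 6.3]{AABW}.

A quasi-greedy basis thus gives a convergent expansion of every vector, in an order that depends on the vector. Is there always one order that works for all vectors? This is \cite[Problem 13.6]{AABW} and \cite[Problem 14]{AAT}.

\subsection*{Previous results}
Albiac, Ansorena, Berasategui and Bern\'a \cite{AABB} constructed a non-locally convex quasi-Banach space with an almost greedy basis that has no Schauder ordering. They pointed out that the problem remains open for Banach spaces. Ansorena, Berasategui and Marcos \cite{ABM} recently gave a quasi-Banach example that is also bidemocratic. Both examples are symmetric Markushevich bases. In a Banach space such bases are unconditional \cite[Corollary 3.8]{AABCO}, so these constructions depend on the failure of local convexity. In Banach spaces, bases with no Schauder ordering were known under other hypotheses. They can be bidemocratic \cite{AABBL}, and in Hilbert space they can satisfy $\|x_n\|\|x_n^*\|\to1$ \cite{Ts}.

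\subsection*{New results}
The following theorems hold over both the real and the complex field. The first shows that a Banach space with an almost greedy basis need not admit any linear approximation method. Recall that $X$ has the \emph{approximation property} if its identity operator can be approximated uniformly on compact sets by finite-rank operators.

\begin{main}\label{A}
For every $2<p<\infty$ there is a closed subspace of $\ell_p$ that has an almost greedy basis and fails the approximation property. In particular, this space has no Schauder basis. Its dual, a quotient of $\ell_{p'}$, has the same properties.
\end{main}

In Hilbert space the answer is positive.

\begin{main}\label{B}
Every quasi-greedy basis of a Hilbert space has a Schauder ordering. More precisely, there are a constant $M$ and finite sets $\{1\}=A_0\subset A_1\subset\cdots$ such that, for every $j$,
\[
\{1,\dots,2^j\}\subset A_j,\qquad |A_j|\le M2^j,\qquad
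\|P_E\|\le M\ \text{ whenever }A_j\subset E\subset A_{j+1}.
\]
The constant $M$ depends only on the quasi-greedy constant and on $\sup_n\max(\|x_n\|,\|x_n^*\|)$.
\end{main}

No other $\ell_p$ has this property.

\begin{main}\label{C}
For every $0<p<\infty$ with $p\neq2$, the space $\ell_p$ has an almost greedy basis with no Schauder ordering.
\end{main}

Section 2 gives a criterion for almost greediness. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections 3, 4 and 5, which are independent of one another.

We write $p'$ for the conjugate exponent, $\|\cdot\|_p$ for the $\ell_p$ (quasi-)norm, $e_x$ for the unit vectors, and $\langle f,g\rangle=\sum_xf(x)g(x)$. The symbols $\lesssim$ and $\approx$ hide constants that depend only on fixed data, such as $p$.

\section{A criterion}

Let $\tau(s)=\max(-1,\min(s,1))$. This function is $1$-Lipschitz, and we apply it to real sequences coordinatewise. The use of truncations in the following lemma is standard (compare \cite{DKK}), and the duality argument comes from \cite{DKKT}.

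\begin{lemma}\label{crit}
Let $0<p<\infty$, let $\Omega$ be countable, and let $\|\cdot\|$ be a norm (a $p$-norm if $p<1$) on the real space $c_{00}(\Omega)$. Suppose that, for all $f\in c_{00}(\Omega)$,
\begin{enumerate}
\item[(a)] $\|f\|^p\lesssim\|f\|_\infty^p\,|\supp f|$;
\item[(b)] $|\{x:|f(x)|\ge1\}|\lesssim\|f\|^p$;
\item[(c)] $\|\tau f\|\lesssim\|f\|$.
\end{enumerate}
Then the unit vectors form an almost greedy basis of the completion $X$. If $p>1$ and $X$ is reflexive, the coordinate functionals form an almost greedy basis of $X^*$.
\end{lemma}

\begin{proof}
By (b) and homogeneity, the $m$th largest value of $|f|$ is $\lesssim m^{-1/p}\|f\|$. Together with (a), this shows that the unit vectors form a basis and that $\|\one_A\|\approx|A|^{1/p}$. So the basis is democratic.

Let $A\ne\emptyset$ be greedy for $f\in c_{00}$. If $\min_A|f|=0$, then $P_Af=f$. Otherwise rescale so that $\min_A|f|=1$. Then
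\[
P_Af=f-\tau f+P_A\tau f,\qquad \|P_A\tau f\|\lesssim|A|^{1/p}\lesssim\|f\|,
\]
and (c) gives $\|P_Af\|\lesssim\|f\|$. If $A$ is greedy for a general $f\in X$, approximate $f$ by $f'\in c_{00}$ and increase the modulus of each coordinate of $f'$ in $A$ by $2\|f-f'\|_\infty$. The set $A$ is greedy for the resulting approximation, so the estimate passes to $f$. Hence the basis is almost greedy.

Now let $p>1$, and write $g(x)=g(e_x)$ for $g\in X^*$. By (a) and (b),
\[
\sum_{x\in A}|g(x)|\lesssim|A|^{1/p}\|g\|,\qquad \sum_{x\in A}|f(x)|\lesssim|A|^{1/p'}\|f\|.
\]
It follows that $\|\sum_Ae_x^*\|\approx|A|^{1/p'}$. Let $A$ be greedy for $g$ and $A'$ be greedy for $f$, with $|A|=|A'|=m$. Then $|g|\lesssim m^{-1/p'}\|g\|$ off $A$ and $|f|\lesssim m^{-1/p}\|f\|$ off $A'$. Therefore
\[
|g(P_Af)|\le|g(P_{A'}f)|+\sum_{x\in A\triangle A'}|f(x)g(x)|\lesssim\|f\|\|g\|.
\]
This is the quasi-greedy inequality for $(e_x^*)$. These functionals separate the points of $X$, so their span is dense in $X^*$ when $X$ is reflexive.
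\end{proof}

On the complexification of $X$, apply $\tau$ to the real and imaginary parts separately. Then (a)--(c) persist, $\|\tau f\|_\infty\le2$, and $\tau f=f$ wherever $|f|\le1$. So the same proof applies. The absence of a Schauder ordering and the failure of the approximation property also pass to complexifications. It therefore suffices to prove Theorems \ref{A} and \ref{C} over $\R$.

\section{Failure of the approximation property}

Fix $2<r<p<\infty$. Following Dilworth, Kalton and Kutzarova \cite{DKK}, we measure averages over sets of geometrically increasing size in a conditional norm. We use many overlapping, almost orthogonal systems of signed averages at once, arranged so that Enflo's trace argument \cite{En} applies. As in Davie's example \cite{Da}, the signs are chosen at random.

\subsection{A conditional norm}
Let $L\ge2$ be a power of two. For $c\in\R^L$ put
\[
\|c\|_Z^p=\sum_D\frac1{|D|}\Big|\sum_{k\in D}c_k\Big|^p ,
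\]
where $D$ runs over the dyadic subintervals of $\{1,\dots,L\}$, including the singletons and the whole set. Since $\|e_k\|_Z^p\le2$, we have
\begin{equation}\label{Z}
\|c\|_\infty\le\|c\|_Z\le2\|c\|_1,\qquad
\Big|\sum_kc_k\Big|\le L^{1/p}\|c\|_Z,\qquad
\big\|((-1)^k)_k\big\|_Z=L^{1/p}.
\end{equation}
Given $q>0$, put $m_k=2^kq$ and $[y]=\|(m_k^{1/p}y_k)_k\|_Z$ for $y\in\R^L$.

\begin{lemma}\label{Zlem}
With constants independent of $L$ and $q$:
\begin{enumerate}
\item[(i)] $[\tau y]\lesssim[y]$;
\item[(ii)] if $\|y\|_\infty\le2$, then $[y]^p\lesssim\sum_km_k|y_k|^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $\|\one_Ec\|_Z\lesssim\|c\|_Z$ for every final segment $E$ of $\{1,\dots,L\}$. The maximal dyadic subintervals of $E$ have distinct lengths. Let $D_i$ be the one of length $2^i$ and put $\sigma_i=2^{-i/p}|\sum_{k\in D_i}c_k|$, with $\sigma_i=0$ if there is none. For each $s$, at most one dyadic interval $D$ of length $2^s$ meets both $E$ and its complement, and then $D\cap E$ is a union of intervals $D_i$ with $i<s$. By Young's convolution inequality,
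\[
\|\one_Ec\|_Z^p\le\|c\|_Z^p+\sum_s\Big(\sum_{i<s}2^{(i-s)/p}\sigma_i\Big)^p\lesssim\|c\|_Z^p .
\]

For (i) we may assume that $|y_l|>1$ for some $l$, and we take the largest such $l$. On $k>l$ we have $\tau y_k=y_k$, so this part is controlled by the estimate just proved. By \eqref{Z}, the remaining part contributes at most
\[
2\sum_{k\le l}m_k^{1/p}\lesssim m_l^{1/p}|y_l|\le[y].
\]

For (ii) let $S=\sum_km_k|y_k|^r$. Then $|y_k|\le\min(2,(S/m_k)^{1/r})$. Since $r<p$, summing two geometric series gives
\[
[y]\le4\sum_{m_k\le S}m_k^{1/p}+2S^{1/r}\sum_{m_k>S}m_k^{1/p-1/r}\lesssim S^{1/p}.\qedhere
\]
\end{proof}

\subsection{Almost orthogonal signed averages}
Fix an integer $d$ with $d(1-2/p)>2$. Let $L_j$ be the power of two in $(j^d/2,j^d]$, and put
\[
N_j=2^{j^{d+1}},\qquad I_j=\Z\cap[N_j,2N_j),\qquad q_j=2^{-L_j-1}N_j .
\]
For large $j$ the $q_j$ are increasing powers of two, and
\begin{equation}\label{growth}
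N_{j+2}=q_j^{1+o(1)},\qquad L_{j+2}=q_j^{o(1)},\qquad j^2L_j^{2/p-1}\to0 .
\end{equation}
We work on $\Omega=\bigcup_{j\ge j_0}I_j$, where $j_0$ is sufficiently large. For each $j\ge j_0$ we construct vectors supported in $I_j\cup I_{j+1}$, which we call the vectors of \emph{stage} $j$.

A \emph{$j$-cell} is an integer interval $[iq_j,(i+1)q_j)$ contained in $I_j\cup I_{j+1}$. The set $I_j$ consists of $2^{L_j+1}$ such cells. The set $I_{j+1}$ consists of $n_j=N_{j+1}/q_j$ of them, and $n_j$ is a power of two divisible by $2^{L_j+1}$. Choose pairwise disjoint sets $S_1,\dots,S_{L_j}$ such that $S_k$ is a union of $2^k$ cells and lies in $I_{j(k)}$, where
\[
j(k)=j\ \text{ for odd }k,\qquad j(k)=j+1\ \text{ for even }k.
\]
For $t\in\Z/n_j\Z$, let $S_k(t)$ be the cyclic shift of $S_k$ by $t$ cells inside $I_{j(k)}$. For each $t$ these sets are again pairwise disjoint.

Fix Hadamard matrices of orders $2n_j$ and $q_j$. Assign distinct columns of the first matrix to the $j$-cells. Each of its rows $\zeta$ then defines a $\pm1$-valued function on $I_j\cup I_{j+1}$ that is constant on cells. Regard each row $h$ of the second matrix as a $q_j$-periodic function on $\Z$.

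Call a pair $(t,\zeta)$ a \emph{pattern}. There are $\rho_j=2n_j^2=q_j^{o(1)}$ patterns. To each pattern attach a $q_j$-periodic function $\xi_{t,\zeta}\colon\Z\to\{\pm1\}$, to be chosen below. Let $\A_j$ be the set of all triples $\alpha=(t,\zeta,h)$, and define
\[
w_\alpha=\xi_{t,\zeta}\,h,\qquad u_{\alpha,k}=w_\alpha\,\zeta\,\one_{S_k(t)}\qquad(1\le k\le L_j).
\]
We regard the sets $\A_j$ as disjoint. For $\nu=(\alpha,k)$ put
\[
m_\nu=|\supp u_\nu|=2^kq_j,\qquad a_\nu(f)=\frac{\langle f,u_\nu\rangle}{m_\nu}.
\]
Thus $|a_\nu(f)|\le\|f\|_\infty$. The vectors $u_\nu$ that share a pattern are pairwise orthogonal.

Let $\E_\alpha$ denote the average over $\A_j$. Whatever the functions $\xi_{t,\zeta}$ are,
\begin{equation}\label{moment}
\E_\alpha\,u_{\alpha,k}(x)u_{\alpha,l}(y)=\delta_{kl}\,\delta_{xy}\,\frac{2^kq_j}{N_{j(k)}}\,\one_{I_{j(k)}}(x).
\end{equation}
Indeed, the average over $h$ vanishes unless $x\equiv y\pmod{q_j}$, and in that case $w_\alpha(x)w_\alpha(y)=1$. The average over $\zeta$ then vanishes unless $x$ and $y$ lie in the same cell, that is, unless $x=y$. What remains is the average over $t$ of $\one_{S_k(t)}(x)\one_{S_l(t)}(x)$.

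\begin{lemma}\label{design}
If $j_0$ is large enough, the functions $\xi_{t,\zeta}$ can be chosen so that
\begin{equation}\label{coh}
|\langle u_\nu,u_{\nu'}\rangle|\le q_j^{-1/3}\min(m_\nu,m_{\nu'})\qquad(\nu\ne\nu'),
\end{equation}
where $j$ is the smaller of the stages of $\nu$ and $\nu'$, and so that, summing over all stages,
\begin{equation}\label{bessel}
\sum_\nu m_\nu|a_\nu(f)|^r\le6\|f\|_r^r\qquad(f\in c_{00}(\Omega)).
\end{equation}
\end{lemma}

\begin{proof}
Choose the values of all the functions $\xi_{t,\zeta}$ on one period to be independent random signs. We ask that
\begin{equation}\label{cell}
\Big|\sum_{x\in Q}w_\alpha(x)w_{\alpha'}(x)\Big|\le q_j^{2/3}
\end{equation}
for all $j\ge j_0$, all $j$-cells $Q$, all $\alpha\in\A_j$, and all $\alpha'\in\A_j\cup\A_{j+1}$ different from $\alpha$.

If $\alpha$ and $\alpha'$ have the same stage and pattern, the sum is zero. Otherwise, conditionally on $w_{\alpha'}$, it is a sum of $q_j$ independent signs. By Hoeffding's inequality, \eqref{cell} then fails with probability at most $2\exp(-q_j^{1/3}/2)$. By \eqref{growth} there are $q_j^{O(1)}$ conditions for each $j$. So for large $j_0$ some choice of signs satisfies all of them, and we fix such a choice.

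To prove \eqref{coh}, note that the two supports are disjoint if the stages differ by more than one, or if $\nu$ and $\nu'$ have the same $\alpha$. In the other cases the intersection of the supports is a union of $j$-cells, on each of which $u_\nu u_{\nu'}=\pm w_\alpha w_{\alpha'}$. Now sum \eqref{cell} over these cells.

For \eqref{bessel}, each point of $\Omega$ is involved in at most two stages. So it suffices to show that the sum over stage $j$ is at most $3$ when $f$ is supported in $I_j\cup I_{j+1}$ and $\|f\|_r=1$. Write $q=q_j$, and let $F$ be any set of $\lceil q^{1/3}\rceil$ indices $\nu$ of stage $j$. By \eqref{coh}, the Gram matrix of $(u_\nu/\sqrt{m_\nu})_{\nu\in F}$ has norm at most $2$. Thus $\sum_Fm_\nu|a_\nu(g)|^2\le2\|g\|_2^2$ for all real or complex $g$. Riesz--Thorin interpolation with the bound $|a_\nu(g)|\le\|g\|_\infty$ gives
\[
\sum_{\nu\in F}m_\nu|a_\nu(f)|^r\le2 .
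\]
Choose $F$ to index the largest terms. Every other term is then at most $2q^{-1/3}$, so $|a_\nu(f)|^r\le2q^{-4/3}$ for $\nu\notin F$. Orthogonality within each pattern and H\"older's inequality give
\[
\sum_{\nu\text{ of stage }j}m_\nu|a_\nu(f)|^2\le\rho_j\|f\|_2^2\le\rho_j(2N_{j+1})^{1-2/r}.
\]
Hence the terms $m_\nu|a_\nu(f)|^r$ of stage $j$ with $\nu\notin F$ add up to at most
\[
\rho_j\big(4N_{j+1}q^{-4/3}\big)^{1-2/r}=q^{-(1-2/r)/3+o(1)},
\]
which is at most $1$ if $j_0$ is large.
\end{proof}

\subsection{The space and its basis}
For $\alpha\in\A_j$ put $a_\alpha(f)=(a_{\alpha,k}(f))_{k=1}^{L_j}$, and compute $[a_\alpha(f)]$ with the parameters $L_j$ and $q_j$. Let $X$ be the completion of $c_{00}(\Omega)$ under the norm
\[
\|f\|^p=\|f\|_p^p+\sum_{j\ge j_0}\sum_{\alpha\in\A_j}[a_\alpha(f)]^p .
\]
The right-hand side is a countable sum of $p$th powers of moduli of linear functionals. Hence $X$ is isometric to a closed subspace of $\ell_p$.

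We check the conditions of Lemma \ref{crit}. Condition (b) holds because $\|f\|_p\le\|f\|$. If $\|f\|_\infty\le1$, then Lemma \ref{Zlem}(ii) and \eqref{bessel} give
\[
\sum_\alpha[a_\alpha(f)]^p\lesssim\|f\|_r^r\le|\supp f|,
\]
which proves (a).

For (c), put $y_\nu=a_\nu(\tau f)-\tau(a_\nu(f))$. Since $a_\nu(\tau f)$ lies in $[-1,1]$, it is fixed by $\tau$. Hence $|y_\nu|\le\min(2,|a_\nu(f-\tau f)|)$. Writing $y_\alpha=(y_{\alpha,k})_k$ and using the same two estimates, we get
\[
\sum_\alpha[y_\alpha]^p\lesssim\sum_\nu m_\nu|a_\nu(f-\tau f)|^r\le6\|f-\tau f\|_r^r\le6\|f\|_p^p .
\]
The last step uses $|s-\tau s|^r\le|s|^p$. By Lemma \ref{Zlem}(i), $[a_\alpha(\tau f)]\lesssim[y_\alpha]+[a_\alpha(f)]$, and (c) follows. So both $X$ and $X^*$ have almost greedy bases.

\subsection{The trace argument}
For $\alpha\in\A_j$ write $m_k=2^kq_j$ and define
\[
f_\alpha=\sum_{k=1}^{L_j}(-1)^km_k^{-1/p}u_{\alpha,k}\in X,\qquad
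g_\alpha=\sum_{k=1}^{L_j}m_k^{1/p}a_{\alpha,k}\in X^* .
\]
We claim that
\begin{equation}\label{test}
\|g_\alpha\|\le L_j^{1/p},\qquad\|f_\alpha\|\lesssim L_j^{1/p}.
\end{equation}
The first bound follows from \eqref{Z}. For the second, disjointness of the supports and \eqref{Z} give $\|f_\alpha\|_p=[a_\alpha(f_\alpha)]=L_j^{1/p}$. By \eqref{coh} and \eqref{bessel}, for each $k$,
\[
\frac1{m_k}\sum_{\nu\neq(\alpha,k)}m_\nu|a_\nu(u_{\alpha,k})|^p
\le\frac{q_{j-1}^{-(p-r)/3}}{m_k}\sum_\nu m_\nu|a_\nu(u_{\alpha,k})|^r
\le6\,q_{j-1}^{-(p-r)/3}.
\]
Only stages $j-1$, $j$ and $j+1$ contribute to $\|f_\alpha\|$, and at these stages $\|c\|_Z\le2L_{j+1}\|c\|_p$. By the triangle inequality and \eqref{growth},
\[
\Big(\sum_{\alpha'\ne\alpha}[a_{\alpha'}(f_\alpha)]^p\Big)^{1/p}
\le2L_{j+1}L_j\big(6\,q_{j-1}^{-(p-r)/3}\big)^{1/p}\lesssim1 .
\]
This proves \eqref{test}.

For a bounded operator $T$ on $X$, consider the normalized traces
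\[
\beta_j(T)=\frac1{N_j}\sum_{x\in I_j}e_x^*(Te_x).
\]
By \eqref{moment}, $\E_\alpha\,a_{\alpha,l}(Tu_{\alpha,k})=\delta_{kl}\,\beta_{j(k)}(T)$. Consequently
\begin{equation}\label{trace}
\E_\alpha\,g_\alpha(Tf_\alpha)=\frac{L_j}2\big(\beta_{j+1}(T)-\beta_j(T)\big).
\end{equation}
Each $\A_j$ is finite, so by \eqref{growth} and \eqref{test} the set
\[
\mathcal K=\{0\}\cup\{e_x:x\in I_{j_0}\}\cup\big\{j^2L_j^{1/p-1}f_\alpha:\ j\ge j_0,\ \alpha\in\A_j\big\}
\]
is compact. Put $\|T\|_{\mathcal K}=\sup_{f\in\mathcal K}\|Tf\|$. Then $|\beta_{j_0}(T)|\le\|T\|_{\mathcal K}$, while \eqref{test} and \eqref{trace} give $|\beta_{j+1}(T)-\beta_j(T)|\le2j^{-2}\|T\|_{\mathcal K}$. Hence
\[
|\beta_j(T)|\le5\|T\|_{\mathcal K}\qquad(j\ge j_0).
\]

If $T$ has finite rank, then $e_x^*(Te_x)\to0$ as $x\to\infty$, because $(e_x)$ is bounded and the coordinates of every vector of $X$ tend to zero. Thus $\beta_j(\mathrm{Id}-T)\to1$, and so $\|\mathrm{Id}-T\|_{\mathcal K}\ge1/5$. Therefore $X$ fails the approximation property. So does $X^*$, since that property passes from a dual space to its predual. This proves Theorem \ref{A}. \qed

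\section{Hilbert space}

Let $(x_n)$ be a quasi-greedy basis, with constant $K$, of a real or complex Hilbert space $H$. Put $\kappa=\sup_n\max(\|x_n\|,\|x_n^*\|)$. In this section implicit constants depend only on $K$ and $\kappa$. For $f\in H$ and $g\in H^*$ write $f(n)=x_n^*(f)$ and $g(n)=g(x_n)$, so that
\[
g(P_Af)=\sum_{n\in A}f(n)g(n).
\]
The first lemma is due to Wojtaszczyk \cite{W}. We include the short proof.

\begin{lemma}\label{weak}
For all finite sets $D$ and all $t>0$,
\[
\sum_{n\in D}|g(n)|\lesssim|D|^{1/2}\|g\|,\qquad
|\{|g|\ge t\}|\lesssim\frac{\|g\|^2}{t^2},\qquad
|\{|f|\ge t\}|\lesssim\frac{\|f\|^2}{t^2}.
\]
\end{lemma}

\begin{proof}
Let $|\theta_n|=1$. Every subset of $D$ is greedy for $\sum_D\theta_nx_n$, so changing the signs of some terms changes the norm by a factor of at most $2K$. Averaging over signs gives $\|\sum_D\theta_nx_n\|\approx|D|^{1/2}$. This yields the first estimate, which implies the second. For the third we may assume that $t=1$. With $D=\{|f|\ge1\}$ we have
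\[
\sum_{n\in D}\frac{f(n)}{|f(n)|}\,x_n=\int_1^\infty\big(P_Df-P_{\{|f|\ge s\}}f\big)\frac{ds}{s^2},
\]
and the right-hand side has norm at most $2K\|f\|$.
\end{proof}

The next lemma says that one coordinate set works, on average, for many vectors at once. It uses the type $2$ inequality in both $H$ and $H^*$.

\begin{lemma}\label{vector}
Let $f_1,\dots,f_T\in H$ and $g_1,\dots,g_T\in H^*$ have norm one, and put
\[
w(n)=\sum_{s=1}^T\big(|f_s(n)|^2+|g_s(n)|^2\big).
\]
\begin{enumerate}
\item[(i)] $|\{w\ge\lambda\}|\lesssim T/\lambda$ for every $\lambda>0$.
\item[(ii)] If $D$ is finite and contains $\{w\ge1\}$, then $\big|\sum_sg_s(P_Df_s)\big|\lesssim T+|D|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take independent random signs $\varepsilon_s$, and put $F=\sum_s\varepsilon_sf_s$ and $G=\sum_s\varepsilon_sg_s$. Then $\E\|F\|^2=\E\|G\|^2=T$ and $\E|F(n)|^2+\E|G(n)|^2=w(n)$.

A scalar Rademacher sum $Y$ satisfies $\E|Y|^4\le3(\E|Y|^2)^2$. By the Paley--Zygmund inequality, $|Y|^2\ge\frac12\E|Y|^2$ with probability at least $1/12$. So if $w(n)\ge\lambda$, then $\max(|F(n)|,|G(n)|)\ge\sqrt\lambda/2$ with probability at least $1/12$. Summing over $n$ and applying Lemma \ref{weak} to $F$ and $G$ proves (i).

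For (ii), note that $\sum_sg_s(P_Df_s)=\E\,G(P_DF)$. The set $S=\{|F|\ge1\}$ is greedy for $F$, so
\begin{align*}
|G(P_DF)|&\le|G(P_SF)|+\sum_{n\in D\setminus S}|F(n)G(n)|+\sum_{n\in S\setminus D}|F(n)G(n)|\\
&\lesssim\|F\|\|G\|+|D|^{1/2}\|G\|+\sum_{n\notin D}|F(n)|^2|G(n)|.
\end{align*}
The first two terms have expectation $\lesssim T+|D|$. By the Cauchy--Schwarz inequality, $\E|F(n)|^2|G(n)|\le\sqrt3\,w(n)^{3/2}$. Finally, since $w<1$ off $D$, part (i) gives
\[
\sum_{n\notin D}w(n)^{3/2}\le\sum_{i\ge0}2^{-3i/2}\,|\{w\ge2^{-i-1}\}|\lesssim T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We build the sets $A_j$ by a procedure that enlarges them whenever it finds a projection of large norm. Let $M$ be a constant to be fixed below.

For each $j\ge0$ we keep a finite list $\mathcal L_j$ of pairs $(f,g)\in H\times H^*$ of unit vectors. Initially all lists are empty. At every moment the lists determine
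\[
w_j(n)=\sum_{(f,g)\in\mathcal L_j}\big(|f(n)|^2+|g(n)|^2\big),\qquad
A_j=\{1,\dots,2^j\}\cup\bigcup_{i\le j}\{w_i\ge1\}.
\]
The sets $A_j$ increase with $j$, and they can only grow when pairs are appended. As long as every list $\mathcal L_i$ has length at most $2^i$, Lemma \ref{vector}(i) gives
\begin{equation}\label{size}
|A_j|\le C_12^j\qquad(j\ge0),
\end{equation}
where $C_1$ depends only on $K$ and $\kappa$.

Call $j$ \emph{bad} if there is a set $E$ with $A_j\subset E\subset A_{j+1}$ and $\|P_E\|>M$. If no $j$ is bad, stop. Otherwise take the smallest bad $j$, a corresponding set $E$, and unit vectors $f,g$ such that $g(P_Ef)$ is real and larger than $M$. Append $(f,g)$ to $\mathcal L_j$, and repeat.

\emph{We claim that if $M$ is large enough, no list $\mathcal L_j$ ever reaches length $2^j$.} Suppose otherwise, and consider the first moment at which some $\mathcal L_j$ has length $T=2^j$. Let $(f_s,g_s)_{s=1}^T$ be its entries in the order in which they were appended, and let $E_s$ be the corresponding sets. Let $D$ be the current value of $A_{j+1}$. It contains $\{w_j\ge1\}$ and every $E_s$, and $|D|\le2C_1T$ by \eqref{size}.

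Fix $n$. If $n\notin E_s$, then $n$ did not belong to $A_j$ just before the $s$th pair was appended. Hence $\sum_{s'<s}(|f_{s'}(n)|^2+|g_{s'}(n)|^2)<1$. Applying this to the largest such $s$, we obtain
\[
\sum_{s:\ n\notin E_s}|f_s(n)g_s(n)|\le1+\kappa^2 .
\]
Together with Lemma \ref{vector}(ii), this gives
\[
MT<\sum_{s=1}^Tg_s(P_{E_s}f_s)\le\Big|\sum_{s=1}^Tg_s(P_Df_s)\Big|+(1+\kappa^2)|D|\le C_2T ,
\]
where $C_2$ depends only on $K$ and $\kappa$, and not on $M$. Taking $M=\max(C_1,C_2)$ gives a contradiction and proves the claim.

Each list therefore changes only finitely often, so each $A_j$ reaches a final value. These final sets satisfy \eqref{size}, and $A_0=\{1\}$ because $\mathcal L_0$ stays empty. No $j$ is bad for the final sets. Indeed, from some moment on the lists $\mathcal L_0,\dots,\mathcal L_{j+1}$ no longer change, and if $j$ were bad at that moment, the next step would change one of $\mathcal L_0,\dots,\mathcal L_j$.

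Now enumerate $A_0$, then $A_1\setminus A_0$, then $A_2\setminus A_1$, and so on, in any order within each block. Every partial sum projection has norm at most $M$, so this is a Schauder ordering.
\end{proof}

\begin{remark}
The theorem also gives $\|P_E\|\le2M$ for all $E\subset A_{j+1}\setminus A_j$. So the blocks $(x_n)_{n\in A_{j+1}\setminus A_j}$ are uniformly unconditional, and hence uniformly equivalent to orthonormal systems.
\end{remark}

\section{The spaces $\ell_p$, $p\ne2$}

Theorem \ref{C} follows from a finite-dimensional statement.

\begin{proposition}\label{finite}
Let $0<p<2$. For every integer $L\ge2$ there are a finite set $\Omega_L$, a subset $V\subset\Omega_L$ of even cardinality, and a norm (a $p$-norm if $p<1$) on $X_L=\R^{\Omega_L}$ with the following properties.
\begin{enumerate}
\item[(1)] $X_L$ is isometric to $\ell_p^{|\Omega_L|}$.
\item[(2)] Conditions \textup{(a)--(c)} of Lemma \ref{crit} hold with constants independent of $L$.
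\item[(3)] If $E\subset\Omega_L$ and $|E\cap V|=|V|/2$, then $\|P_E\|\gtrsim L^{1/p}$ for $p\le1$, and $\|P_E\|\gtrsim\log L$ for $1<p<2$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{C}]
Let $p<2$. The $\ell_p$-sum of the spaces $X_L$ is isometric to $\ell_p$. Conditions (a)--(c) pass to it by adding $p$th powers, so its unit vectors form an almost greedy basis. For every $L$, any enumeration of this basis has an initial segment containing exactly half of the set $V\subset\Omega_L$. By (3), the partial sum projections are unbounded.

For $p>2$, take the dual of the basis just constructed in $\ell_{p'}$. It is an almost greedy basis of $\ell_p$ by Lemma \ref{crit}. Its coordinate projections are the adjoints of the original ones, so it has no Schauder ordering either.
\end{proof}

\subsection{A signed expander}
Choose a prime $q$ with $4^L<q<2\cdot4^L$, and put
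\[
\Gamma=SL_2(\Z/q\Z),\qquad
\gamma_0=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\gamma_1=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
By a standard consequence of Selberg's theorem \cite[Section 4.4]{Lu}, the corresponding Cayley graphs are expanders. That is, there is an absolute constant $\eta_0>0$ such that
\begin{equation}\label{selberg}
\max_{k=0,1}|S\gamma_k\triangle S|\ge\eta_0|S|\qquad(S\subset\Gamma,\ |S|\le|\Gamma|/2).
\end{equation}
Let $V=\Gamma\times\{0,1\}$, with arcs $(x,i)\to(x\gamma_k,k)$ for $k=0,1$. Every vertex has in-degree and out-degree two. Let $(W_l)_{l\ge0}$ be the random walk along the arcs. We write $\Prob_v$ for its law when $W_0=v$, and $\Prob$ for its law when $W_0$ is uniform, in which case it is stationary. We need two properties of this graph.

First, \emph{distinct directed paths of length at most $2L$ from a given vertex have distinct endpoints.} Indeed, $\gamma_0$ and $\gamma_1$ generate a free monoid in $SL_2(\Z)$, since the last letter of a nonempty word is determined by comparing its two columns. A word of length at most $2L$ has entries in $[0,4^L]$, so distinct such words remain distinct modulo $q$.

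Second, there is an absolute constant $\eta>0$ such that
\begin{equation}\label{cut}
\Prob\big(\one_A(W_0)\ne\one_A(W_1)\big)\ge\eta\qquad(A\subset V,\ |A|=|V|/2).
\end{equation}
To see this, let $A_i=\{x:(x,i)\in A\}$. The probability equals $b/(4|\Gamma|)$, where $b=\sum_{i,k}|A_i\gamma_k\triangle A_k|$. By the triangle inequality, $|A_0\triangle A_1|\le b$ and $|A_i\gamma_k\triangle A_i|\le2b$. The smaller of $A_0$ and $A_1$ has size between $(|\Gamma|-b)/2$ and $|\Gamma|/2$. So \eqref{selberg} gives $2b\ge\eta_0(|\Gamma|-b)/2$, and \eqref{cut} follows.

Define an operator $R=R_p$ on $\R^V$ by
\begin{equation}\label{R}
(Rf)(x\gamma_k,k)=2^{-1/p}\big(f(x,0)+(-1)^kf(x,1)\big).
\end{equation}
The operator $R_2$ is orthogonal, and each column of $R$ has two nonzero entries. Hence
\begin{equation}\label{Rnorm}
\|R\|_{2\to2}=2^{1/2-1/p}<1,\qquad\|R\|_{1\to1}=2^{1-1/p}.
\end{equation}
For $0\le l\le2L$, the vector $R^le_v$ has entries $\pm2^{-l/p}$ at the $2^l$ endpoints of the paths of length $l$ from $v$, and it vanishes elsewhere. The signs do not depend on $p$. For fixed $v$, these are disjointly supported unit vectors of $\ell_p$.

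\subsection{Proof of Proposition \ref{finite} for $0<p\le1$}
Let $\Omega_L=V$ and
\[
\|f\|=\|f-Rf\|_p .
\]
This is a version of the Lindenstrauss sequence, studied in \cite{DM,AAW}, in which a signed expander replaces the binary tree. By \eqref{Rnorm} the operator $\mathrm{Id}-R$ is invertible, which gives (1). Condition (a) holds because $\|e_v\|^p=2$.

To prove (b), define an even function $\Phi$ as follows. For $p<1$ let $\Phi(s)=\min(|s|,|s|^p)$. For $p=1$ let $\Phi(s)=s^2/2$ if $|s|\le1$, and $\Phi(s)=|s|-1/2$ otherwise. In both cases $\Phi(s)-\Phi(t)\le|s-t|^p$. Let $\chi$ be the indicator of $\{s:1/2\le|s|\le1\}$. We claim that
\begin{equation}\label{gate}
\Lambda(s,t):=\Phi(s)+\Phi(t)-\Phi\Big(\frac{s+t}{2^{1/p}}\Big)-\Phi\Big(\frac{s-t}{2^{1/p}}\Big)\gtrsim\chi(s)+\chi(t).
\end{equation}

For $p<1$, the function $\Phi$ is increasing and concave on $[0,\infty)$, and hence subadditive on $\R$. So $\Lambda(s,t)\ge\psi(s)+\psi(t)$, where $\psi(s)=\Phi(s)-2\Phi(2^{-1/p}s)$. The function $\psi$ is nonnegative and equals $(1-2^{1-1/p})|s|$ for $|s|\le1$.

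For $p=1$ we may assume by symmetry that $s\ge t\ge0$. Being convex with $\Phi(0)=0$, the function $\Phi$ is superadditive on $[0,\infty)$, which gives $\Lambda(s,t)\ge\Phi(t)$. If moreover $s\le1$, then $\Lambda(s,t)=(s^2+t^2)/4$. This proves \eqref{gate} in both cases.

Apply \eqref{gate} to the pairs $(f(x,0),f(x,1))$ and sum over $x\in\Gamma$. By \eqref{R},
\[
|\{1/2\le|f|\le1\}|\lesssim\sum_{v\in V}\big(\Phi(f(v))-\Phi(Rf(v))\big)\le\|f\|^p .
\]
Applying this to $2^{-i}f$ and summing over $i\ge0$ gives (b).

For (c), the vectors $(\mathrm{Id}-R)\tau f$ and $(\mathrm{Id}-R)f$ agree except on the set $\{|f|>1\}$ and its out-neighbours. The first vector is bounded by $2$. Hence, by (b),
\[
\|\tau f\|^p\le\|f\|^p+3\cdot2^p\,|\{|f|>1\}|\lesssim\|f\|^p.
\]

For (3), let $|A|=|V|/2$ and $f_v=\sum_{j=0}^{L-1}R^je_v$. Then $\|f_v\|^p=\|e_v-R^Le_v\|_p^p=2$. By the uniqueness of paths,
\[
\|P_Af_v\|^p\ge\|P_{A^c}RP_Af_v\|_p^p=\sum_{j=0}^{L-1}\Prob_v(W_j\in A,\ W_{j+1}\notin A).
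\]
The stationary walk leaves and enters $A$ with equal probability. So by \eqref{cut}, the average of the right-hand side over $v$ is at least $\eta L/2$. Thus $\|P_A\|^p\ge\eta L/4$. \qed

\subsection{Proof of Proposition \ref{finite} for $1<p<2$}
Put
\[
B=\sum_{k=1}^L\frac{R^k}{k}.
\]
We shall see that $B$ almost commutes with truncation, but not with any coordinate projection that bisects $V$. The first fact is in the spirit of the commutator theorems of real interpolation \cite{JRW}. We prove it directly.

\begin{lemma}\label{comm}
With constants depending only on $p$:
\begin{enumerate}
\item[(i)] $\|Bf\|_p^p\lesssim\|f\|_\infty^p\,|\supp f|$;
\item[(ii)] $|\{|Bf|\ge1\}|\lesssim\|f\|_p^p$;
\item[(iii)] $\|\tau Bf-B\tau f\|_p\lesssim\|f\|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon=1/p-1/2>0$, and for $j\ge0$ put
\[
J_j(h)=\max\big(2^{-j/p'}\|h\|_1,\ 2^{j\epsilon}\|h\|_2\big).
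\]
By \eqref{Rnorm}, $J_{j+1}(Rh)\le J_j(h)$. If $|\supp h|\le2^j$, then $J_j(h)\le2^{j/p}\|h\|_\infty$.

For any vector $g$, list its coordinates by decreasing modulus, and let $g_i$ be the restriction of $g$ to those in positions $2^i,\dots,2^{i+1}-1$. Then
\begin{equation}\label{rank}
\sum_{i\ge0}2^i\|g_i\|_\infty^s\le2\|g\|_s^s\qquad(s>0).
\end{equation}
The $\ell_1$--$\ell_\infty$ and $\ell_2$--$\ell_2$ pairings give
\[
|\langle h,g_i\rangle|\le J_j(h)\cdot2^{i/p'}\|g_i\|_\infty\cdot\min\big(2^{(j-i)/p'},2^{(i-j)\epsilon}\big).
\]
By \eqref{rank} with $s=p'$, Young's convolution inequality and duality, every finite family $(h_j)$ satisfies
\begin{equation}\label{J}
\Big\|\sum_jh_j\Big\|_p^p\lesssim\sum_jJ_j(h_j)^p .
\end{equation}
For (i), let $j\ge0$ be the least integer with $|\supp f|\le2^j$. Apply \eqref{J} to $h_{j+k}=R^kf/k$ and use $\sum k^{-p}<\infty$.

Next we show that if $|\supp g|=m\ge1$, then
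\begin{equation}\label{split}
Bg=y+z\quad\text{with}\quad\|y\|_1\lesssim m^{1/p'}\|g\|_p,\qquad\|z\|_p\lesssim\|g\|_p .
\end{equation}
Let $2^n\le m<2^{n+1}$, so that $g=\sum_{j=0}^ng_j$. Put $c_j=2^{j/p}\|g_j\|_\infty$. By \eqref{rank}, $\|c\|_p\lesssim\|g\|_p$. We have $Bg=\sum_lh_l$, where
\[
h_l=\sum_{\substack{0\le j\le n\\1\le l-j\le L}}\frac{R^{l-j}g_j}{l-j},\qquad
J_l(h_l)\le\sum_{\substack{0\le j\le n\\ j<l}}\frac{c_j}{l-j}.
\]
By H\"older's inequality, $J_l(h_l)\lesssim\|c\|_p$. So $y=\sum_{l\le n}h_l$ satisfies $\|y\|_1\lesssim2^{n/p'}\|c\|_p$. Hilbert's inequality, which states that the matrix $(1/(s+t+1))_{s,t\ge0}$ is bounded on $\ell_p$, gives $\sum_{l>n}J_l(h_l)^p\lesssim\|c\|_p^p$. By \eqref{J}, the vector $z=\sum_{l>n}h_l$ satisfies $\|z\|_p\lesssim\|c\|_p$. This proves \eqref{split}.

Given $f$, put $g=f-\tau f$. Then $|\supp g|\le\|f\|_p^p$ and $\|g\|_p\le\|f\|_p$. Since $|\tau(y+z)|\le|\tau y|+|z|$ and $|\tau y|^p\le|y|$, we get from \eqref{split}
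\begin{equation}\label{large}
\|\tau Bg\|_p^p\lesssim\|y\|_1+\|z\|_p^p\lesssim\|f\|_p^p .
\end{equation}
By \eqref{Rnorm}, $\|B\|_{2\to2}\lesssim1$, and so
\begin{equation}\label{small}
\|B\tau f\|_2^2\lesssim\|\tau f\|_2^2\le\|f\|_p^p .
\end{equation}
As $Bf=B\tau f+Bg$, part (ii) follows from \eqref{large}, \eqref{small} and Chebyshev's inequality. Part (iii) follows from the same two estimates and the scalar inequalities
\[
|\tau(s+t)-s|\le2|\tau t|+|s-\tau s|,\qquad|s-\tau s|^p\le s^2,
\]
applied coordinatewise with $s=B\tau f$ and $t=Bg$.
\end{proof}

Let $\Omega_L$ be the disjoint union of $V$ and a second copy of $V$. On $\R^{\Omega_L}=\R^V\oplus\R^V$ put
\[
\|(f,g)\|^p=\|f\|_p^p+\|g-Bf\|_p^p .
\]
Property (1) is clear. Condition (a) follows from Lemma \ref{comm}(i). Condition (b) follows from Lemma \ref{comm}(ii) and the identity $g=(g-Bf)+Bf$. Condition (c) follows from Lemma \ref{comm}(iii), because
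\[
\|\tau g-B\tau f\|_p\le\|g-Bf\|_p+\|\tau Bf-B\tau f\|_p .
\]

It remains to prove (3). Write $P_E=P_A\oplus P_{A'}$, where $|A|=|V|/2$ and $A'\subset V$ is arbitrary. Testing $P_E$ on the vectors $(f,Bf)$ gives
\[
\|P_E\|\ge\|P_{A'}B-BP_A\|_{p\to p}=\|D\|_{p\to p},\qquad D=P_{A'}BP_{A^c}+P_{(A')^c}BP_A .
\]
The equality holds because the two matrices differ only in the signs of the rows outside $A'$. For $v\in V$ let
\[
f_v=\sum_{j=0}^{L-1}R_p^{\,j}e_v,\qquad g_v=\sum_{l=0}^{2L-1}R_{p'}^{\,l}e_v ,
\]
where $R_{p'}$ is given by \eqref{R} with $p'$ in place of $p$. Then $\|f_v\|_p\|g_v\|_{p'}\le2L$. At the endpoint of a path of length $l$ from $v$, the entries of $R_p^le_v$ and $R_{p'}^le_v$ have product $2^{-l}$, which is the probability of that path. By the uniqueness of paths,
\[
\langle Df_v,g_v\rangle=\sum_{j=0}^{L-1}\sum_{k=1}^L\frac1k\,\Prob_v\big(\one_A(W_j)\ne\one_{A'}(W_{j+k})\big).
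\]
Put $\delta_k=\Prob(\one_A(W_0)\ne\one_{A'}(W_k))$. Averaging over $v$ yields
\[
\|D\|_{p\to p}\ge\frac12\sum_{k=1}^L\frac{\delta_k}k .
\]
If $\one_A(W_0)\ne\one_A(W_1)$, then one of these two values differs from $\one_{A'}(W_{k+1})$. So stationarity and \eqref{cut} give $\delta_k+\delta_{k+1}\ge\eta$ for every $k$. Therefore
\[
\|P_E\|\ge\frac\eta4\sum_{1\le i\le L/2}\frac1i\gtrsim\log L .
\]
This completes the proofs of Proposition \ref{finite} and Theorem \ref{C}. \qed

\begin{remark}
In this construction $L\approx\log|V|$. For $p=1$ we thus obtain uniformly almost greedy bases of $\ell_1^N$, for infinitely many $N$, whose basis constant is $\gtrsim\log N$ in every order. This growth is the largest possible, because quasi-greedy bases of Banach spaces satisfy $\|P_A\|\lesssim\log(1+|A|)$ \cite[Lemma 8.2]{DKK}.
\end{remark}

\begin{remark}
Suppose that a Banach space $Y$ has a quasi-greedy basis and contains a complemented copy of $\ell_p$, where $1\le p<\infty$ and $p\ne2$. Then $Y\simeq Y\oplus\ell_p$. Adjoining the basis of Theorem \ref{C} gives a quasi-greedy basis of $Y$ with no Schauder ordering. This applies, for example, to $L_p[0,1]$ for $1<p<\infty$, $p\neq2$.
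\end{remark}

\end{document}
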